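\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\Pc}{\mathrm{Pc}}
\newcommand{\GL}{\mathrm{GL}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Equations in groups that are virtually products of compact special and hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that systems of equations and inequations with recognisable constraints are decidable in every group that is virtually a direct product of compact special groups and hyperbolic groups. This includes all finite extensions of right-angled Artin groups.
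\end{abstract}

\section{Introduction}

Let $G$ be a finitely generated group, and let $w$ be a word in elements of $G$ (the \emph{coefficients}), variables and their inverses. Then $w=1$ is an \emph{equation} over $G$, and $w\ne1$ is an \emph{inequation}. A \emph{system} is a finite set of these, and a \emph{solution} is an assignment of elements of $G$ to the variables that makes all of them true. The \emph{Diophantine Problem} asks for an algorithm that determines whether a system has a solution. We also allow \emph{recognisable constraints}, which confine variables to unions of cosets of finite index subgroups.

The problem was solved for free groups by Makanin \cite{Mak}. Equations in torsion-free hyperbolic groups were treated by Rips and Sela \cite{RS}. Dahmani and Guirardel \cite{DG} solved the problem for virtually free groups (see also \cite{LSe,DE}) and for all hyperbolic groups. Diekert and Muscholl \cite{DM} solved it for right-angled Artin groups, and Diekert and Lohrey \cite{DL} proved a transfer theorem for graph products. Whether decidability passes to finite extensions is unknown in general; see \cite{CGL}. Ciobanu, Holt and Rees \cite{CHR} proved decidability, with recognisable constraints, in groups that are virtually $H_0\times H_1\times\cdots\times H_n$, where $H_0$ is virtually abelian and the other factors are hyperbolic. Levine \cite{Lev} later described the solution sets in those groups as formal languages.

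In Theorem~\ref{thm:main} we allow $H_0$ to be any virtually compact special group, in the sense of Haglund and Wise \cite{HW}. To our knowledge this is new even for finite extensions of right-angled Artin groups. The difficulty lies in the finite extension, which need not preserve a given cubulation and need not decompose as a product. We deal with it in Theorem~\ref{thm:bound}, which says that a satisfiable system over a virtually compact special group has a solution whose entries are products of a computably bounded number of powers of generators.

Several ideas in the proof come from earlier work. Cylinders and slices are due to Rips and Sela \cite{RS}; they were adapted to locally infinite graphs in \cite{Dah} and to groups with torsion in \cite{DG}. Stable cylinders were built from hyperplanes by Lazarovich and Sageev \cite{LS}; see also \cite{PSZ}. Parabolic subgroups of special groups were studied by Fioravanti \cite{Fio}, and coned-off cube complexes and quasi-median graphs by Genevois \cite{Gen,Gen2}. Our use of Hilbert's basis theorem follows a method from formal language theory, as in \cite{Hon}. The last section follows the strategy of \cite{CHR}.

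\section{Background and notation}\label{sec:background}

All algorithms are for a fixed group. From finitely many recognisable constraints one can compute a finite quotient $G/M$ such that the constraints depend only on cosets of $M$. The \emph{size} of a word or system, with respect to a word metric, is the number of occurrences of variables plus the sum of the lengths of the coefficients. A quantity is \emph{bounded} if it is at most a constant depending only on the group and on choices fixed with it. It is \emph{$n$-bounded} if it is at most $f(n)$ for a computable function $f$ depending on the same data. We write $\kappa$ for a constant, which may change from one statement to the next.

\paragraph{Right-angled Artin groups.}
Let $A_\Gamma$ be the right-angled Artin group of a finite graph $\Gamma$, and let $A_S$ be the subgroup generated by a set $S$ of vertices. The conjugates of the $A_S$ are the \emph{parabolic} subgroups. The following facts are standard; see \cite{AM}. Parabolic subgroups contain all roots of their elements, intersections of them are parabolic, and chains of them have bounded length. So each subgroup $B$ lies in a smallest parabolic subgroup $\Pc(B)$. The normaliser of $A_S$ is $A_S\times A_{S^\perp}$, where $S^\perp$ consists of the vertices outside $S$ that are adjacent to all of $S$. The decomposition of $S$ as a join expresses $A_S$ as a direct product of \emph{irreducible} parabolic subgroups.

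If $\Pc(B)$ is irreducible, then $\Pc(B)=\Pc(\langle b\rangle)$ for some $b\in B$ \cite[Theorem 6.16]{MO}. By the centraliser theorem of \cite{Ser}, the centraliser of $b$ in $\Pc(B)$ is then cyclic, and hence so is that of $B$.

\begin{lemma}\label{lem:cent}
Let $B\le A_\Gamma$ be non-cyclic, with $A=\Pc(B)$ irreducible. If $1\ne R\le A$ is normalised by a finite index subgroup of $B$, then $C_A(R)=1$.
\end{lemma}
\begin{proof}
Finite index subgroups of $B$ are non-cyclic and have the same parabolic closure, so we may assume that $B$ normalises $R$. The normaliser of $\Pc(R)$ is parabolic, so it contains $A$, and irreducibility gives $\Pc(R)=A$. Hence $R'=C_A(R)$ is cyclic, and it is normalised by $B$. If $R'\ne1$, then $C_A(R')$ is cyclic by the same argument. But it contains a subgroup of index at most $2$ in $B$, a contradiction.
\end{proof}

\paragraph{Hyperplanes.}
The Cayley graph of $A_\Gamma$ is a median graph, whose hyperplanes are labelled by vertices of $\Gamma$. Hyperplanes that cross have distinct commuting labels. Let $I(x,y)$ be the set of vertices on geodesics from $x$ to $y$. Let $W(x,y)$ be the set of hyperplanes separating $x$ from $y$; we call such a set a \emph{segment}. It is partially ordered, with $h<h'$ if $h$ separates $x$ from $h'$. Two distinct elements are incomparable exactly when they cross, and the labels of a covering pair are equal or do not commute. The down-sets of $W(x,y)$ are the sets $W(x,p)$ with $p\in I(x,y)$.

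The nearest point projection $\pi_Y$ onto a convex set $Y$ satisfies $W(\pi_Yx,\pi_Yy)\subseteq W(x,y)$. If a convex set $Y'$ meets $Y$, then $\pi_Y(Y')=Y\cap Y'$.

If $h$ is dual to the edge from $a$ to $as$, where $s$ is a vertex of $\Gamma$, then $r_h=asa^{-1}$ depends only on $h$. Induction along a geodesic shows that, if $S$ is the set of labels in $W(x,y)$, then
\begin{equation}\label{eq:refl}
\langle r_h: h\in W(x,y)\rangle=xA_Sx^{-1}.
\end{equation}

\begin{definition}
A \emph{special triple} $(G,H,X)$ consists of a group $G$, a normal subgroup $H$ of finite index, an embedding $H\le A_\Gamma$, and a non-empty convex $H$-invariant set $X\subseteq A_\Gamma$ on which $H$ has finitely many orbits.
\end{definition}

By \cite{HW}, a group $G$ is virtually compact special if and only if it belongs to a special triple. We stress that $G$ is not assumed to act on $X$.

\paragraph{Linear groups.}
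Since $A_\Gamma$ is linear over $\Z$ \cite{HsW}, so is $G$. Let $\GL_d(\Z,3)$ be the kernel of reduction modulo $3$ on $\GL_d(\Z)$. Its elements have determinant $1$. The eigenvalues of any one of them are algebraic units congruent to $1$ modulo $3$, so they generate a torsion-free group. Hence every cyclic subgroup of $\GL_d(\Z,3)$, and so every subgroup, has connected Zariski closure. Comparing dimensions, we obtain:
\begin{quote}
$(*)$ every subset of $\GL_d(\Z,3)$ has a subset of at most $d^2$ elements that generates a subgroup with the same Zariski closure as the subgroup generated by the whole set.
\end{quote}

The next lemma is the averaging argument of \cite[Section 4]{CHR}.

\begin{lemma}\label{lem:maschke}
Let a group act on a finitely generated group $N$ with finite image in $\mathrm{Out}(N)$. Let $Z$ be an invariant central subgroup of $N$ that embeds in $N^{\rm ab}\otimes\Q$. Then $N$ has an invariant normal subgroup $L$ with $L\cap Z=1$ and $|N:LZ|<\infty$.
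\end{lemma}
\begin{proof}
Maschke's theorem gives an equivariant projection $N^{\rm ab}\otimes\Q\to Z\otimes\Q$. The image of $N$ is finitely generated, so it contains $Z$ with finite index. Let $L$ be the kernel of $N\to Z\otimes\Q$.
\end{proof}

We shall also use the following published results.

\begin{proposition}\label{prop:known}
\begin{enumerate}
\item[(i)] {\rm\cite[Theorem 1]{DG}} Systems of equations and inequations with recognisable constraints are decidable in hyperbolic groups.
\item[(ii)] {\rm\cite[Theorem 3.3]{CHR}} Let $K_1\times\cdots\times K_n$ be a normal subgroup of finite index in $G$, whose factors are permuted by conjugation. If such systems are decidable in all finite index subgroups and all finite index overgroups of each $K_i$, then they are decidable in $G$.
\item[(iii)] {\rm\cite{DE}} Let a finite group act on a finite alphabet $B$ with involution. Take a system of word equations over $B^*$ with regular constraints, in which the involution and the elements of the group may be applied to the variables. One can compute an alphabet $B'\supseteq B$, letters $b_1,\dots,b_s\in B'$, and a finite automaton labelled by endomorphisms of $B'^*$, such that the solutions are exactly the tuples $(h(b_1),\dots,h(b_s))$, where $h=h_1\circ\cdots\circ h_j$ is read along an accepting path.
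\item[(iv)] {\rm\cite{LZ,FLZ}} In a virtually compact special group, the set of $(e_1,\dots,e_s)\in\mathbb N^s$ with $c_0a_1^{e_1}c_1\cdots a_s^{e_s}c_s=1$ is defined by a Presburger formula, computable from the $a_i$ and $c_i$.
\item[(v)] {\rm\cite[Proposition 3.1]{Bow}} Suppose that each pair of vertices $x,y$ of a graph lies in a connected subgraph $\mathcal L(x,y)$. Suppose that $\mathcal L(x,y)$ has bounded diameter when $d(x,y)\le1$, and always lies in a bounded neighbourhood of $\mathcal L(x,z)\cup\mathcal L(z,y)$. Then the graph is hyperbolic, and $\mathcal L(x,y)$ is at bounded Hausdorff distance from every geodesic between $x$ and $y$.
\end{enumerate}
\end{proposition}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
Suppose that $H_0\times H_1\times\cdots\times H_n$ has finite index in a group $G$, where $H_0$ is virtually compact special and $H_1,\dots,H_n$ are hyperbolic. Then systems of equations and inequations with recognisable constraints are decidable in $G$.
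\end{theorem}

We allow $n=0$. Finitely generated virtually abelian groups are virtually compact special, so this contains \cite[Theorem 3.1]{CHR}.

\begin{corollary}
Such systems are decidable in every group that is virtually a direct product of finitely many right-angled Artin groups, right-angled Coxeter groups, fundamental groups of finite volume hyperbolic $3$-manifolds, and hyperbolic groups.
\end{corollary}
\begin{proof}
Groups of the first three kinds are virtually compact special \cite{HW,Agol,Wise}, and this property is preserved by direct products.
\end{proof}

The word `compact' cannot be omitted from the theorem, since $F_2\times F_2$ has finitely generated subgroups with unsolvable conjugacy problem. Nor can rational constraints be allowed, since $F_2\times F_2$ has unsolvable subgroup membership problem. See \cite{Mil} for both facts.

Theorem~\ref{thm:main} is proved in the last section. Most of the work goes into the following bound.

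\begin{theorem}\label{thm:bound}
Let $G$ be virtually compact special. There are elements $a_1,\dots,a_t\in G$ and a computable function $f$ with the following property. Let $(g_i)$ be a solution of a system of equations and inequations of size at most $n$, and let $M\unlhd G$ have index at most $n$. Then the system has a solution $(g_i')$ in which each $g_i'$ lies in $g_iM$ and is a product of at most $f(n)$ powers of the $a_j$.
\end{theorem}

\begin{corollary}\label{cor:special}
Systems of equations and inequations with recognisable constraints are decidable in virtually compact special groups.
\end{corollary}
\begin{proof}
We may assume that the set of $a_j$ is closed under inversion. Replace each variable by a product of $f(n)$ expressions $a_1^{e_1}\cdots a_t^{e_t}$ with independent exponents in $\mathbb N$. By Theorem~\ref{thm:bound} this preserves satisfiability. By Proposition~\ref{prop:known}(iv), the equations and inequations become Presburger conditions on the exponents. The constraints depend only on the exponents modulo $|G:M|$. The result follows since Presburger arithmetic is decidable.
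\end{proof}

To prove Theorem~\ref{thm:bound}, we define a finite sequence of relative word metrics on $G$, and shorten a solution in each of them in turn. Section~\ref{sec:parabolic} constructs the metrics. Section~\ref{sec:paths} reduces each step to a problem about a single subgroup. Sections~\ref{sec:finite} and~\ref{sec:canonical} provide the means of translating that problem into word equations, and Section~\ref{sec:short} does the shortening.

\section{Parabolic subgroups}\label{sec:parabolic}

Until the end of Section~\ref{sec:short}, $(G,H,X)$ is a special triple, and $\nu$ is the number of $H$-orbits on $X$.

A \emph{leaf} is a set $L=X\cap xA_S$ with $x\in X$. Leaves are convex, and they fall into finitely many $H$-orbits. The stabiliser of $L$ is $H_L=H\cap xA_Sx^{-1}$, and any element of $H$ that maps a point of $L$ into $L$ lies in $H_L$. So $H_L$ has at most $\nu$ orbits on $L$. In particular $H_L$ is finitely generated, and either $H_L=1$ and $|L|\le\nu$, or both are infinite. If $A_S=A_{S'}\times A_{S''}$, then by convexity $L$ is the product of the leaves $L'=X\cap xA_{S'}$ and $L''=X\cap xA_{S''}$. It follows that $H_{L'}\times H_{L''}$ has finite index in $H_L$.

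For a segment $W$, put $H(W)=H\cap\langle r_h:h\in W\rangle$. This is monotone in $W$. By \eqref{eq:refl}, $H(W(x,y))$ is the stabiliser of the smallest leaf containing $x$ and $y$.

A \emph{parabolic subgroup of $H$} is the intersection of $H$ with a parabolic subgroup of $A_\Gamma$. The next lemma is known; compare \cite{Fio}.

\begin{lemma}\label{lem:parabolic}
Let $P$ be a parabolic subgroup of $H$, and let $A_1,\dots,A_r$ be the irreducible factors of $\Pc(P)$. Then $\Pc(P)=xA_Sx^{-1}$ for some $x\in X$, so that $P$ is the stabiliser of a leaf $L=L_1\times\cdots\times L_r$. The groups $D_i=P\cap A_i=H_{L_i}$ satisfy $\Pc(D_i)=A_i$, and their product has finite index in $P$.
\end{lemma}
\begin{proof}
Write $\Pc(P)=aA_{S'}a^{-1}$ and put $x=\pi_X(a)$. For $p\in P$ we have $W(x,px)\subseteq W(a,pa)$. If $S$ is the set of labels occurring in the sets $W(x,px)$, then \eqref{eq:refl} gives $P\le xA_Sx^{-1}\le\Pc(P)$. The product of the $D_i$ has finite index in $P$ by the remarks above. So the parabolic subgroup $\prod\Pc(D_i)$ contains $P$, and $\Pc(D_i)=A_i$.
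\end{proof}

In particular there are finitely many conjugacy classes of parabolic subgroups of $H$. Applying this to the triple $(P,P,L)$, we see that those inside $P$ form finitely many $P$-conjugacy classes.

\begin{definition}
A subgroup of $H$ is \emph{persistent} if all its $G$-conjugates are parabolic subgroups of $H$. A \emph{family} is a non-empty set of persistent subgroups that is closed under $G$-conjugation and under passing to smaller persistent subgroups. A family is \emph{full} if, whenever a leaf is a product of two infinite leaves, its stabiliser lies in a member of the family.
\end{definition}

The groups $1$ and $H$ are persistent, and so are intersections of persistent subgroups. Fix a finite generating set of $G$, and a representative of each $G$-conjugacy class of persistent subgroups. For a family $\cQ$, let $d_\cQ$ and $|\cdot|_\cQ$ be the word metric and length on $G$ given by the generators together with all elements of the representatives in $\cQ$.

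A \emph{path} in $G$ is a sequence of \emph{steps}, each of which is right multiplication by a generator or by an element of a specified representative $P$. A step of the second kind, within the coset $gP$, has \emph{domain} $gPg^{-1}$.

Choose $H$-equivariant maps $\theta\colon G\to X$ and $\eta\colon X\to G$. They are quasi-inverse quasi-isometries for the ordinary metrics, in which distances are measured in the next lemma.

\begin{lemma}\label{lem:project}
\begin{enumerate}
\item[(i)] The images under $\theta$ of the ends of a step with domain $V$ are at bounded distance from a leaf with stabiliser $V$.
\item[(ii)] If $V$ is the smallest persistent subgroup containing $H(W(x,y))$, then $\eta x$ and $\eta y$ are at bounded distance from the ends of a step with domain $V$.
\item[(iii)] Let $Y\subseteq X$ be convex. A path from $g$ to $g'$ \emph{projects} to a path from $\eta\pi_Y\theta g$ to $\eta\pi_Y\theta g'$, as follows. A generator step becomes boundedly many generator steps. A step with domain $V$ becomes boundedly many generator steps and one step with domain $V'\le V$. If $Y$ is a leaf with persistent stabiliser, then also $V'\le H_Y$.
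\end{enumerate}
\end{lemma}
\begin{proof}
If $V=gPg^{-1}$, then $\theta(gP)$ is a $V$-orbit, so it is at finite distance from a leaf with stabiliser $V$. If $H_L\le V$, then $\eta(L)$ is a finite union of $H_L$-orbits, so it lies in a finite neighbourhood of $gP$. There are finitely many $H$-orbits of cosets and of leaves, which gives (i) and (ii). Part (iii) follows from these, because $H(W(\pi_Yx,\pi_Yy))\le H(W(x,y))$.
\end{proof}

Given a family $\cQ$, call a segment $W$ \emph{small} if $H(W)$ lies in a member of $\cQ$. Let $\hat X$ be the graph on $X$ in which $x$ and $y$ are joined if they are adjacent in $X$ or $W(x,y)$ is small. By Lemma~\ref{lem:project}, $\theta$ and $\eta$ are quasi-isometries between $(G,d_\cQ)$ and $\hat X$. The next lemma is a form of the criterion in \cite{Gen}.

\begin{lemma}\label{lem:hyp}
If $\cQ$ is full, then $\hat X$ is hyperbolic, and $I(x,y)$ is at bounded Hausdorff distance in $\hat X$ from every geodesic between $x$ and $y$.
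\end{lemma}
\begin{proof}
We apply Proposition~\ref{prop:known}(v) to the intervals. If $x$ and $y$ are adjacent in $\hat X$, then $I(x,y)$ has diameter at most $1$. Let $\mu$ be the median of $x,y,z$, and let $p\in I(x,y)$. The intersection and the union of the down-sets $W(x,p)$ and $W(x,\mu)$ define points $p_1\in I(x,z)$ and $p_2\in I(z,y)$. Every hyperplane of $W(p,p_1)$ crosses every hyperplane of $W(p,p_2)$. So either one of the groups $H(W(p,p_i))$ is trivial, or both segments are small by fullness. In each case $p$ is within distance $1$ of $p_1$ or $p_2$.
\end{proof}

For a persistent subgroup $P$, put $N=N_G(P)$, $C=C_H(P)$ and $\bar N=N/C_G(P)$. Bars denote images in $\bar N$. Let $\|\cdot\|$ be the word length on $P$ given by a finite generating set together with representatives of the $P$-conjugacy classes of persistent subgroups properly contained in $P$.

\begin{proposition}\label{prop:structure}
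The groups $C$ and $Z(P)$ are persistent, and $CP$ has finite index in $N$. There are leaves with stabilisers $P$ and $C$ that intersect in a leaf with stabiliser $Z(P)$. Furthermore, one of the following holds.
\begin{enumerate}
\item[(a)] $\|\cdot\|$ is bounded.
\item[(b)] $P$ is abelian.
\item[(c)] $Z(P)$ embeds in $P^{\rm ab}\otimes\Q$, and there is a special triple $(\bar N,\bar P,L_1)$ with a full family $\cQ$, such that each of $\|p\|$ and $|\bar p|_\cQ$ is bounded by a linear function of the other, for $p\in P$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the notation of Lemma~\ref{lem:parabolic}, conjugating in $A_\Gamma$ so that $x=1$. The group $H^+=H\cap(A_S\times A_{S^\perp})$ contains $N_H(P)$, and it contains $D_1\times\cdots\times D_r\times(H\cap A_{S^\perp})$ with finite index. Hence $|N:CP|<\infty$. If $D_i$ is cyclic, then so is the projection of $H^+$ to $A_i$. Together with Lemma~\ref{lem:cent}, this shows that $C=H\cap A_{S'}$, where $A_{S'}$ is the product of $A_{S^\perp}$ and those $A_i$ for which $D_i$ is cyclic. The required leaves are $X\cap A_S$ and $X\cap A_{S'}$.

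Similarly, if $R\unlhd P$, then by Lemma~\ref{lem:cent} the group $C_P(R)$ is the intersection of $P$ with a product of some of the $A_i$. So $C$ and $C_P(R)$ are parabolic in $H$. The same arguments apply to each $G$-conjugate of $P$, so they are persistent. In particular $Z(P)$ is persistent.

If all the $D_i$ are cyclic, then (b) holds. If $D_1$ and $D_2$ are non-cyclic, then $C_P(D_1)$ and $C_P(D_2)$ are proper persistent normal subgroups of $P$ whose product has finite index, so (a) holds.

Suppose then that only $D_1$ is non-cyclic. Now $Z(P)$ is the kernel of the projection of $P$ to $A_1$. It embeds in the projection of $P$ to $A_2\times\cdots\times A_r$, which is free abelian. We identify $\bar P$ with the projection of $P$ to $A_1$, and obtain a special triple $(\bar N,\bar P,L_1)$.

A proper persistent subgroup $R$ of $P$ has finitely many orbits on a leaf in $L$, so $\bar R$ has finitely many orbits on a leaf in $L_1$. Thus $\bar R$ has finite index in a parabolic subgroup of $\bar P$, which must be the set of all roots in $\bar P$ of elements of $\bar R$. These parabolic subgroups are permuted by $\bar N$, so they are persistent for the new triple. Let $\cQ$ be the smallest family containing them. The comparison of $\|p\|$ with $|\bar p|_\cQ$ follows, because $Z(P)$ is one of the groups $R$ and $\bar P$ has finite index in $\bar N$.

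It remains to show that $\cQ$ is full. Call a group \emph{wide} if it is virtually a direct product of $r+1$ infinite groups. We claim that if $B\le A_\Gamma$ is wide, then $\Pc(B)$ has at least $r+1$ irreducible factors. We may assume that $B=B_1\times\cdots\times B_{r+1}$. Choose $1\ne b_j\in B_j$. In each irreducible factor of $\Pc(B)$, either $B$ has cyclic image or, by Lemma~\ref{lem:cent}, only one $B_j$ has non-trivial image. So $\langle b_1,\dots,b_{r+1}\rangle\cong\Z^{r+1}$ has cyclic image in each factor, which proves the claim. Consequently $P$ is not wide. Also, by Lemma~\ref{lem:parabolic}, $H\cap\Pc(B)$ is wide whenever $B\le H$ is.

Let a leaf $L'\subseteq L_1$ be a product of two infinite leaves. The stabiliser $B\le P$ of $L'\times L_2\times\cdots\times L_r$ is wide. Among the wide subgroups between $B$ and $P$ that are $G$-conjugate to parabolic subgroups of $H$, choose a maximal one $R$. This is possible since $|G:H|$ is finite, so that chains of such subgroups have bounded length. For $g\in G$, the group $H\cap\Pc(gRg^{-1})$ is wide and parabolic, and lies in $gPg^{-1}$. By maximality it equals $gRg^{-1}$. So $R$ is persistent, and $R\ne P$. Since $\bar B\le\bar R$ has finite index in the stabiliser of $L'$ in $\bar P$, that stabiliser lies in a member of $\cQ$.
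\end{proof}

\section{Closed paths}\label{sec:paths}

List the representatives as $P_0=1,P_1,\dots,P_m=H$, in such a way that for each $k$ the conjugates of $P_0,\dots,P_k$ form a family. Any given family occurs in some such list. Let $|\cdot|_k$ be the corresponding length, so that $|\cdot|_0$ is the ordinary word length.

Fix $k\ge1$, put $P=P_k$, and define $N$, $C$ and $\|\cdot\|$ as above. Then $|p|_{k-1}\le\kappa\|p\|$ for $p\in P$. Choose a finite set $T\ni1$ with $N=CPT$. A \emph{$k$-path} is a path that uses only the generators and $P_0,\dots,P_k$. Its \emph{sides} are the steps that use $P$. A $k$-path projects to a $k$-path, each side of which arises from a different side of the original path and has the same domain as that side.

\begin{lemma}\label{lem:sides}
Suppose that a $k$-path with $n$ steps joins $1$ to $g\in N$ and has no side with domain $P$.
\begin{enumerate}
\item[(i)] If $g\in P$, then $\|g\|\le\kappa(n+1)$.
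\item[(ii)] In general $g=cqt$ with $c\in C$, $q\in P$, $t\in T$ and $\|q\|\le\kappa(n+1)$. There is a $k$-path from $1$ to $c$ with at most $\kappa(n+1)$ steps and with no more sides than the given path. The domain of each of its sides lies in $C$ and is the domain of a side of the given path.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L_P$ and $L_C$ be the leaves of Proposition~\ref{prop:structure}.

(i) For the domain $V$ of each step, $V\cap P$ is a proper persistent subgroup of $P$. Applying $\pi_{L_P}\theta$ therefore gives a sequence of at most $\kappa n$ moves from a fixed point $x\in L_P$ to $gx$. Each move is along an edge, or within a leaf in $L_P$ whose stabiliser lies in a proper persistent subgroup of $P$. There are finitely many $P$-orbits of vertices, edges and leaves in $L_P$, so each move contributes a bounded amount to $\|g\|$.

(ii) Write $g=c_0p_0t$ with $c_0\in C$, $p_0\in P$ and $t\in T$, and project the path onto $L_C$. The point $\theta(p_0)$ is at bounded distance from $L_P$, and $Z(P)$ has finitely many orbits on $\pi_{L_C}(L_P)=L_C\cap L_P$. Also $\pi_{L_C}$ commutes with $c_0$. So, after adding boundedly many generator steps, the projected path runs from $1$ to $c=c_0z$ for some $z\in Z(P)$. It has the stated properties by Lemma~\ref{lem:project}.

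Put $q=z^{-1}p_0$. The two paths combine to give a $k$-path from $c$ to $gt^{-1}=cq$ having no side with domain $P$. Translate it by $c^{-1}$ and apply (i).
\end{proof}

A \emph{twisted equation} over $P$ has the form $w=1$, where $w$ is a product of coefficients from $P$ and terms $ty^{\pm1}t^{-1}$, with $t\in T$ and $y$ a variable ranging over $P$. We measure its coefficients using $\|\cdot\|$.

\begin{lemma}\label{lem:twisted}
Let $w$ be a word over $G$ of size at most $n$ with respect to $|\cdot|_{k-1}$, and let $\mathbf p$ be a tuple of elements of $P$ with $w(\mathbf p)=1$. Then there is a system of twisted equations of $n$-bounded size, in the variables of $w$ and some others, such that $\mathbf p$ extends to a solution and every solution satisfies $w=1$.
\end{lemma}
\begin{proof}
The identity $w(\mathbf p)=1$ describes a closed $k$-path whose sides are the occurrences of variables. We use induction on the number of distinct domains of sides; if there are none, there is nothing to prove. By adding equations $y'=y^{\pm1}$, we may assume that each variable occurs once, with exponent $1$. Choose the domain $U$ of a side.

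If only one side has domain $U$, then its value $p$ has $n$-bounded $\|p\|$, by Lemma~\ref{lem:sides}(i). We add the equation $y=p$ for the corresponding variable $y$, and replace $y$ by the coefficient $p$. This removes $U$.

Otherwise $w=w_1xw_2yw_3$, where the variables $x,y$ have domain $U$ and no side in $w_2$ does. The value of $w_2$ lies in $N$; write it as $cqt$ using Lemma~\ref{lem:sides}(ii). Let $w_2'$ be the word read along the path to $c$, with a new variable for each side. Changing the value of one of these variables multiplies the value of $w_2'$ on the left by an element of the corresponding domain. Making such changes from right to left, we see that $w_2'$ takes values in $C$ under \emph{every} assignment in $P$. Hence $w=1$ is a consequence of
\[
z=xq\,tyt^{-1},\qquad w_2t^{-1}q^{-1}(w_2')^{-1}=1,\qquad w_1w_2'ztw_3=1,
\]
where $z$ is a new variable, and $\mathbf p$ extends to a solution of these.

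The first is a twisted equation. The second involves fewer domains than $w$. In the third, the path $w_2'$ has been translated by an element of $U$, which centralises its domains. So the third involves no new domains, and has one fewer side with domain $U$. After at most $n$ repetitions we are left with twisted equations and words having fewer domains than $w$, all of $n$-bounded size and number. The depth of the induction is at most $n$, so the final bound is computable.
\end{proof}

\section{Finite subgroups}\label{sec:finite}

As $G$ does not act on $X$, we need a substitute for the fact that a finite group acting on a CAT(0) space fixes a point. We use it for just one value of $r$, so no effective bound is required.

\begin{proposition}\label{prop:finite}
For every family $\cQ$ and every $r$ there exists $r'$ with the following property. If $E\le G$ is finite and $|e|_\cQ\le r$ for all $e\in E$, then there is $g\in G$ with $|g|_\cQ\le r'$ and $|g^{-1}eg|_0\le r'$ for all $e\in E$.
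\end{proposition}
\begin{proof}
Choose the list $P_0,\dots,P_m$ so that $\cQ$ occurs in it. Let $G^*$ be the ultrapower of $G$ over a non-principal ultrafilter on $\mathbb N$. Let $\cG_k\le G^*$ consist of the elements represented by sequences on which $|\cdot|_k$ is bounded, so that $\cG_0=G$. We shall prove that every finite subgroup of $\cG_k$ is conjugate in $\cG_k$ to a subgroup of $\cG_{k-1}$. This suffices. Indeed, finite subgroups of $G$ have order at most $|G:H|$. So counterexamples for $r'=1,2,\dots$ would define a finite subgroup of the relevant $\cG_k$ that is not conjugate in $\cG_k$ into $G$.

Put $\cG=\cG_k$, $\cB=\cG_{k-1}$ and $P=P_k$. Form a graph on $\cG/\cB$ by joining $g\cB$ to $gp\cB$, for all $g\in\cG$ and $p\in P^*$, by an edge with \emph{domain} $gP^*g^{-1}$. Loops and multiple edges are allowed. The graph is connected, and we must show that a finite subgroup $E$ of $\cG$ fixes a vertex. An edge path is represented by a sequence of $k$-paths with a fixed number of steps, whose sides correspond to its edges. So Lemmas~\ref{lem:project} and~\ref{lem:sides} apply to edge paths. In particular, $P^*\cap\cB$ consists of the $p$ with $\|p\|$ finite.

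\medskip\noindent\emph{Step 1: classes.}
For a domain $U$, a \emph{$U$-class} is a component of the graph obtained by deleting the edges with domain $U$. Let $\Delta(x,y)$ be the set of $U$ for which $x$ and $y$ lie in different $U$-classes. By Lemma~\ref{lem:sides}(i), the ends of a $U$-edge that is not a loop lie in different $U$-classes. A path with two $U$-edges can be shortened using Lemma~\ref{lem:sides}(ii), as in the proof of Lemma~\ref{lem:twisted}. So the edges of a shortest path from $x$ to $y$ have distinct domains, and these are exactly the members of $\Delta(x,y)$.

Given vertices $x,y,z$, choose representatives in $\cG$, let $\mu$ be the median of their images under $\theta$, and let $o=\eta(\mu)\cB$. Project a shortest path from $x$ to $y$ onto the interval between the image of $x$ and $\mu$. This shows that $\Delta(x,o)\subseteq\Delta(x,y)$, and the same holds for every ordered pair from $x,y,z$. So an intersection of classes that contains two of $x,y,z$ also contains $o$. The usual induction now gives the Helly property: finitely many intersections of classes that meet pairwise have a common vertex.

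Let $\partial U$ be the set of ends of $U$-edges. By Lemma~\ref{lem:sides}(ii), any two vertices of $\partial U$ are joined by a path whose domains equal $U$ or commute with $U$. So if $V\ne U$ does not commute with $U$, then $\partial U$ lies in a single $V$-class.

\medskip\noindent\emph{Step 2: a minimal choice.}
Choose a vertex $x$ for which the finite $E$-invariant set $\cD=\bigcup_{e\in E}\Delta(x,ex)$ is as small as possible. If $\cD$ is empty, then $E$ fixes $x$, so suppose that it is not. Let $Y=\{y:\Delta(x,y)\subseteq\cD\}$. This is an $E$-invariant intersection of classes. It consists of the vertices that can be reached from $x$ by edges with domains in $\cD$, and it meets $\partial U$ for each $U\in\cD$.

It is enough to find $U\in\cD$ and a $U$-class $O$ such that any two $E$-translates of $O$ meet in $Y$. For then the Helly property gives a vertex $y$ with $Ey\subseteq Y\cap O$. Thus $\Delta(y,ey)\subseteq\cD\setminus\{U\}$ for all $e\in E$, contrary to the choice of $x$.

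Suppose that distinct $U,V\in\cD$ do not commute. Let $O_U$ be the $U$-class containing $\partial V$, and $O_V$ the $V$-class containing $\partial U$. A shortest path from any vertex to $\partial U\cup\partial V$ has no $U$-edges or $V$-edges, so every vertex lies in $O_U\cup O_V$. Similarly, a shortest path in $Y$ from $\partial U$ to $\partial V$ lies in $O_U\cap O_V$; let $y$ be one of its vertices. One of $O_U$ and $O_V$ contains more than half of the orbit $Ey$, and we take it to be $O$.

\medskip\noindent\emph{Step 3: commuting domains.}
Now suppose that distinct members of $\cD$ commute. The $V$-edges at a vertex $y\in\partial V$ lead to the vertices $vy$ with $v\in V$. For $U,V\in\cD$, the group $V$ preserves $\partial U$. It follows that $Y\subseteq\partial U$ for all $U\in\cD$, and that $Y$ is the orbit of $x$ under the product of the members of $\cD$. If $u\in U$ and $v$ lies in the product of the other members, then $uvx$ and $ux$ lie in the same $U$-class. So two classes that meet $Y$ and belong to different members of $\cD$ meet each other in $Y$. It therefore suffices to find, for one $U\in\cD$, a $U$-class that meets $Y$ and is invariant under $E_U=N_E(U)$.

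After conjugating, we may assume that $x=\cB$ and $U=P^*$. The $U$-classes meeting $Y$ are those of the vertices $px$ with $p\in P^*$, and they correspond to the cosets in $P^*/(P^*\cap\cB)$. Each $e\in E_U$ can be written as $uvb$, with $u,v$ as above and $b\in\cB$. Then $b$ normalises $P^*$, and $e$ acts on these cosets by
\[p\mapsto u\cdot bpb^{-1}.\]
We consider the three cases of Proposition~\ref{prop:structure}.

In case (a) there is only one coset.

In case (b), let $P'$ be generated by the finitely many proper persistent subgroups of $P$. Then $P^*/(P^*\cap\cB)\cong(P/P')^*/(P/P')$. This is a direct sum of copies of $\Z^*/\Z$, and hence a vector space over $\Q$. The finite group $E_U$ acts on it by affine maps, and so has a fixed point.

In case (c), $\bar N$ has a hyperbolic Cayley graph for its relative metric, by Lemma~\ref{lem:hyp}. A finite group of isometries of a hyperbolic graph has an orbit whose diameter is bounded in terms of the hyperbolicity constant. As $|\bar N:\bar P|<\infty$, there is $p\in P^*$ such that $\bar p^{-1}\bar e\bar p$ has finite relative length for all $e\in E_U$. Now $\bar v=1$, and $\bar b$ has finite relative length by Lemma~\ref{lem:sides}(ii). The element $p^{-1}ubpb^{-1}$ of $P^*$ has image $\bar p^{-1}\bar e\bar p\,\bar b^{-1}$, so $\|p^{-1}ubpb^{-1}\|$ is finite. Thus $E_U$ fixes the coset of $p$.
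\end{proof}

\section{Canonical paths}\label{sec:canonical}

In this section $\cQ$ is a full family, and $G$ carries the hyperbolic metric $d=d_\cQ$.

\begin{lemma}\label{lem:cyl}
There are finite sets $C(g,g')=C(g',g)\subseteq G$, containing $g$ and $g'$ and depending $G$-equivariantly on them, such that:
\begin{enumerate}
\item[(C1)] $C(g,g')$ is within Hausdorff distance $\kappa$ of every geodesic from $g$ to $g'$;
\item[(C2)] $|C(g,g')|\le\kappa(d(g,g')+1)$;
\item[(C3)] all but at most $\kappa$ elements of $C(g,g')$ lie in $C(g,g'')\cup C(g'',g')$, for each $g''\in G$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to construct sets $M(x,y)\subseteq X$ with the corresponding properties for the action of $H$ on $\hat X$. For we may then put
\[C(g,g')=\{g,g'\}\cup\bigcup_{Ht\in H\backslash G}t^{-1}\eta\big(M(\theta(tg),\theta(tg'))\big).\]
Each term depends only on the coset $Ht$, so the definition is $G$-equivariant. The three properties are preserved by quasi-isometries of hyperbolic graphs and by finite unions.

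A \emph{marker} is a segment that is not small, and is minimal under inclusion subject to this. A marker $m\subseteq W(x,y)$ is order-convex in $W(x,y)$, since a hyperplane separating two members of a segment belongs to it. So $m=W(p,p')$ for some $p,p'\in I(x,y)$. By minimality, $p$ and $p'$ are at distance at most $2$ in $\hat X$.

\medskip\noindent\emph{Markers are connected as partially ordered sets.}
Otherwise $m$ is the disjoint union of two small segments $m',m''$ that cross each other, and $H(m')\times H(m'')$ has finite index in $H(m)$. If both factors are non-trivial, then $m$ is small by fullness. If $H(m'')=1$, then $H(m)=H(m')$, because $H(m')$ is closed under taking roots in $H$. Again $m$ is small, a contradiction.

\medskip\noindent\emph{Markers have boundedly many endpoints.}
Let $B(m)$ be the set of all $p,p'\in X$ with $W(p,p')=m$. Suppose that $m=W(p,p')=W(q,q')$. The sets $m\cap W(p,q)$ and $m\setminus W(p,q)$ cross each other. So by connectedness we may assume, exchanging $q$ and $q'$ if necessary, that $W(p,q)$ is disjoint from $m$. Then all of $W(p,q)$ crosses all of $m$. Since $m$ is not small, fullness gives $H(W(p,q))=1$, and so $|W(p,q)|<\nu$. Hence $B(m)$ has bounded cardinality, and bounded diameter in $\hat X$.

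\medskip\noindent\emph{Each $h\in W(x,y)$ lies in boundedly many markers $m\subseteq W(x,y)$.}
Call the minimal and maximal elements of $m$ \emph{extremal}; they determine $m$. Deleting an extremal element leaves a small segment, so by \eqref{eq:refl} that element is the only one in $m$ with its label. Suppose that $a$ is minimal in $m$ and $a\le b\in m$. By order-convexity, $a$ is the greatest element of $W(x,y)$ that has its label and is at most $b$. So $a$ is determined by $b$ and its label, and a dual statement holds for maximal elements. By connectedness, every extremal element is reached from $h$ by a sequence of at most $|\Gamma|$ extremal elements, each comparable with the previous term. So there are boundedly many possibilities for the extremal elements.

\medskip
Let $M(x,y)$ be the union of $\{x,y\}$ and the sets $B(m)$ for the markers $m\subseteq W(x,y)$.

For (C3), let $\mu$ be the median of $x,y,z$. Consider a marker $m\subseteq W(x,y)$ lying in neither $W(x,\mu)\subseteq W(x,z)$ nor $W(\mu,y)\subseteq W(z,y)$. By connectedness it contains a covering pair $a<b$ with $a\in W(x,\mu)$ and $b\in W(\mu,y)$. Every element with the same label as $a$ is comparable with $b$, so $a$ is the greatest element of $W(x,\mu)$ with its label. There are thus at most $|\Gamma|$ choices for $a$, and boundedly many for $m$.

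If $x$ and $y$ are adjacent in $\hat X$, then $W(x,y)$ contains at most one marker. So (C2) follows from (C3) by induction.

For (C1) we use Lemma~\ref{lem:hyp}. Each of the sets $B(m)$ meets $I(x,y)$. Conversely, let $p\in I(x,y)$. If $W(p,y)$ is small, then $p$ is close to $y$. Otherwise let $q$ be the first point on a geodesic in $X$ from $p$ to $y$ for which $W(p,q)$ is not small. Then $I(p,q)$ has bounded diameter in $\hat X$, and it meets $B(m)$ for some marker $m\subseteq W(p,q)$.
\end{proof}

\begin{proposition}\label{prop:canonical}
There is a graph $\Theta$ on which $G$ acts, preserving an orientation of the edges, with finite vertex stabilisers and finitely many orbits of vertices, one of which is $G$ itself. There are also edge paths $\gamma(g,g')$ from $g$ to $g'$, depending equivariantly on $g,g'\in G$. These have the following properties.
\begin{enumerate}
\item[(i)] If $g,g'\in G$ are joined by an edge path of length $\ell$, then $d(g,g')\le\kappa\ell$.
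\item[(ii)] $\gamma(g,g')$ has length at most $\kappa(d(g,g')+1)$.
\item[(iii)] Each loop $\gamma(g,g')\gamma(g',g'')\gamma(g'',g)$ is homotopic to a product of at most $\kappa$ loops $uru^{-1}$, where $u$ is a path and $r$ is a closed path of length at most $\kappa$.
\end{enumerate}
\end{proposition}
\begin{proof}
We slice the sets $C(g,g')$ as in \cite{RS}. Let $\kappa\ge1$ be the constant of Lemma~\ref{lem:cyl}, and put $\tau(p)=d(g,p)$.

The number of $p\in C(g,g')$ with $\tau(p)$ in a given interval is bounded in terms of the length of the interval. To see this, choose $a$ and $b$ on a geodesic from $g$ to $g'$, at distance $3\kappa$ before and after the interval, or at its ends if there is no room. By (C1) and (C3), all but boundedly many of these $p$ lie in $C(a,b)$, and (C2) applies.

For $p,q\in C(g,g')$, write $p\prec q$ if $d(p,q)>10\kappa$ and $\tau(p)<\tau(q)$. By (C1), exchanging $g$ and $g'$ reverses this relation. Put
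\[\beta(p)=|\{q:q\prec p\}|-|\{q:p\prec q\}|.\]
If $\tau(p')-\tau(p)>10\kappa$, then $q\prec p$ implies $q\prec p'$, and $p'\prec q$ implies $p\prec q$; moreover $p\prec p'$. So
\begin{equation}\label{eq:mono}
\tau(p')-\tau(p)>10\kappa\quad\Longrightarrow\quad\beta(p')>\beta(p).
\end{equation}
The \emph{slices} $\sigma_1,\dots,\sigma_s$ are the non-empty level sets of $\beta$, in increasing order. Put $\sigma_0=\{g\}$ and $\sigma_{s+1}=\{g'\}$. By \eqref{eq:mono} and (C1), the sets $\sigma_i\cup\sigma_{i+1}$ have diameter at most a constant $r$.

Apply Proposition~\ref{prop:finite} to the stabilisers of the non-empty finite sets $\sigma\subseteq G$ of diameter at most $r$, using one set containing $1$ from each orbit. We obtain a finite set $\mathcal E$ of finite subgroups, which we take to include $1$, and an equivariant map $\sigma\mapsto\omega(\sigma)$ into $\Omega=\bigsqcup_{E\in\mathcal E}G/E$. The coset $\omega(\sigma)$ is at bounded distance from $\sigma$, and we can arrange that $\omega(\{g\})=g\in G/1$.

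The vertex set of $\Theta$ consists of two copies $\Omega_0,\Omega_1$ of $\Omega$, with corresponding maps $\omega_0,\omega_1$, and we regard $G$ as a subset of $\Omega_0$. There is an edge from a coset in $\Omega_0$ to a coset in $\Omega_1$ when their distance is at most a constant. We choose the constant large enough that
\[\omega_0(\sigma_0),\ \omega_1(\sigma_0\cup\sigma_1),\ \omega_0(\sigma_1),\ \dots,\ \omega_0(\sigma_{s+1})\]
is always an edge path, and we call this path $\gamma(g,g')$. Its reverse is $\gamma(g',g)$, and (i) and (ii) hold.

For (iii), let $a$ be the Gromov product of $g'$ and $g''$ at $g$. We have $\tau\ge a-\kappa$ on $C(g',g'')$. So by (C3) the sets $C(g,g')$ and $C(g,g'')$ differ in at most $2\kappa$ points with $\tau<a-\kappa$. Remove from $[0,a]$ boundedly many intervals of bounded length, so that for each remaining interval $J$ the two sets agree wherever $\tau$ is within $10\kappa$ of $J$.

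If $\tau(q)$ is further than $10\kappa$ from $J$, then $q$ makes the same contribution to $\beta(p)$ for all $p$ with $\tau(p)\in J$. So on such $p$ the two functions $\beta$ differ by a constant. Suppose that $\tau(p_1),\tau(p_2)\in J$ are at least $10\kappa$ from the ends of $J$. By \eqref{eq:mono}, in either set, all slices between those of $p_1$ and $p_2$ lie in $\tau^{-1}(J)$. So they are the same in the two sets.

Thus, as far as $\tau=a$, the paths $\gamma(g,g')$ and $\gamma(g,g'')$ consist of boundedly many common subpaths, in the same order, separated by subpaths of bounded length. The same holds at $g'$ and at $g''$. The Gromov products at the two ends of a side add up to its length, so what is left of each of the three paths has bounded length. This proves (iii).
\end{proof}

\section{Shortening solutions}\label{sec:short}

Let a finite group $F$ act on a graph $\Lambda$, preserving an orientation of the edges. In a \emph{path system} over $\Lambda$, each variable $\lambda_i$ stands for a homotopy class of edge paths with prescribed ends. The equations equate products of fixed paths and terms $(f\lambda_i)^{\pm1}$ with $f\in F$. We shall keep track of inequations by means of a polynomial that must not vanish.

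\begin{lemma}\label{lem:test}
Given $n$ and a path system over a finite graph, one can compute $\ell$ with the following property. Let $\psi$ be a homomorphism from the fundamental groupoid to $\GL_n(\Q)$, and let $\Phi$ be a rational polynomial of degree at most $n$ in the entries of the $\psi(\lambda_i)$. If $\Phi$ is non-zero at some solution, then it is non-zero at a solution in paths of length at most $\ell$.
\end{lemma}
\begin{proof}
We work in the free group on the edges. Being a reduced word, or a reduced path with given ends, is a regular constraint. After adding variables, the equations have the form $\lambda=f\lambda'$, $\lambda=c$ or $\lambda\lambda'\lambda''=1$. For reduced words the last holds exactly when $\lambda=uv^{-1}$, $\lambda'=vw^{-1}$ and $\lambda''=wu^{-1}$ as words, for some $u,v,w$. So Proposition~\ref{prop:known}(iii) describes the solutions.

Let $R$ be the polynomial ring over $\Q$ in the entries of a generic $n\times n$ matrix for each letter of $B'$, and in the coefficients of a generic $\Phi$. Let $\Phi_0\in R$ be the value of the generic $\Phi$ at the matrices of the letters $b_i$. An endomorphism $h$ of $B'^*$ induces, by substitution of matrices, an endomorphism $h_*$ of $R$.

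For each state $q$, let $I(q,j)$ be the ideal generated by the $h_*\Phi_0$, where $h$ is read along a path of length at most $j$ from $q$ to a final state. Then $I(q,j+1)$ is generated by $I(q,j)$ and the sets $h_*I(q',j)$, for the transitions $h$ from $q$ to $q'$. By Hilbert's basis theorem there is $j$ with $I(q,j+1)=I(q,j)$ for all $q$. We can find it using Gr\"obner bases, and the ideals are constant from then on. So if a specialisation of $\Phi$ vanishes at the finitely many solutions given by accepting paths of length at most $j$, then it vanishes at all solutions. Let $\ell$ bound the lengths in these finitely many solutions.
\end{proof}

\begin{proposition}\label{prop:top}
Let $\cQ$ be a full family. Let $K\le H$ be normal of index at most $n$ in $G$, and let $\rho\colon K\to\GL_n(\Z,3)$ be a homomorphism. Let $(g_1,\dots,g_s)$, with $s\le n$, solve a system of equations of size at most $n$ with respect to $|\cdot|_\cQ$. Let $\Phi$ be a rational polynomial of degree at most $n$ in the entries of $s$ matrices, with $\Phi(1,\dots,1)\ne0$. Then there is a solution $(k_1g_1,\dots,k_sg_s)$ with $k_i\in K$, such that each $|k_ig_i|_\cQ$ is $n$-bounded and $\Phi(\rho(k_1),\dots,\rho(k_s))\ne0$.
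\end{proposition}
\begin{proof}
After adding variables, we may assume that the equations have the form $y_i=c$ or $y_iy_jy_l=1$. The torsion-free group $K$ acts freely on $\Theta$, and $F=G/K$ acts on $\Lambda=K\backslash\Theta$. The number of vertices of $\Lambda$ is $n$-bounded, although it may have infinitely many edges.

Let $f_i$ be the image of $g_i$ in $F$, and let $\lambda_i$ be the image of $\gamma(1,g_i)$ in $\Lambda$. By Proposition~\ref{prop:canonical}, an equation $y_i=c$ makes $\lambda_i$ a path of $n$-bounded length, and an equation $y_iy_jy_l=1$ gives
\[\lambda_i\cdot(f_i\lambda_j)\cdot(f_if_j\lambda_l)=\prod_a u_ar_au_a^{-1}.\]
Here the product has boundedly many terms, and each $r_a$ has bounded length and lifts to closed paths in $\Theta$. Now regard the $\lambda_i$ and $u_a$ as variables, keeping their ends. The $r_a$ and the paths for the coefficients $c$ remain fixed. We obtain a path system of $n$-bounded size, together with a solution of it.

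Conversely, take any solution $(\lambda_i',u_a')$, and let $g_i'\in Kg_i$ be the end of the lift of $\lambda_i'$ that starts at $1$. The right-hand side above lifts to a closed path, so $(g_i')$ solves the original system. Choose a lift $\tilde o$ of each vertex $o$ of $\Lambda$. For a path $\lambda$ from $o$ to $o'$, define $v(\lambda)\in K$ by requiring that the lift starting at $\tilde o$ ends at $v(\lambda)\tilde o'$. Then $v$ is a homomorphism on the fundamental groupoid, and $g_i'=k_ig_i$ with $k_i=v(\lambda_i')v(\lambda_i)^{-1}$. So $\Phi$ becomes a polynomial of degree at most $n$ in the entries of the $\rho v(\lambda_i')$, and it is non-zero at the given solution.

Next we pass to a finite subgraph. Put $\Psi(\lambda)=(\rho v(f\lambda))_{f\in F}$, viewed as a block diagonal element of $\GL_{n|F|}(\Z,3)$. The \emph{type} of an edge $e$ consists of its two ends and its stabiliser $F_e$. For each type that occurs, fix an edge $e_0$ of that type. By $(*)$, we can choose an $n$-bounded number of edges $e$ of that type for which the elements $\Psi(ee_0^{-1})$ generate a Zariski dense subgroup of the group generated by all such elements. Let $\Lambda_0$ consist of all vertices, together with the $F$-orbits of the $e_0$, of the chosen edges, and of the edges in the fixed paths of the system. Its size is $n$-bounded. For every edge $e$ of $\Lambda$, the matrix $\Psi(e)$ lies in the Zariski closure of $\Psi(\Pi_e)$, where $\Pi_e$ is the set of paths in $\Lambda_0$ that have the same ends as $e$ and are fixed by $F_e$.

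Let $e_1,\dots,e_b$ represent the orbits of edges outside $\Lambda_0$ that occur in the given solution. For any choice of $\xi_j\in\Pi_{e_j}$, the substitution $fe_j\mapsto f\xi_j$ is well defined and $F$-equivariant. So it turns the given solution into a solution in $\Lambda_0$. The value of $\Phi$ at the new solution is a polynomial in the entries of $\Psi(\xi_1),\dots,\Psi(\xi_b)$, since all blocks have determinant $1$. This polynomial is non-zero at $(\Psi(e_1),\dots,\Psi(e_b))$, which lies in the closure of $\prod_j\Psi(\Pi_{e_j})$. It is therefore non-zero for some choice of the $\xi_j$.

We now apply Lemma~\ref{lem:test} in $\Lambda_0$. Up to isomorphism, the group $F$, the graph $\Lambda_0$ and the path system belong to a finite list computable from $n$. So $\Phi$ is non-zero at a solution in paths of $n$-bounded length, and Proposition~\ref{prop:canonical}(i) completes the proof.
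\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Fix an embedding $G\le\GL_d(\Z)$. At the cost of a constant factor in its index, we may assume that $M\le\GL_d(\Z,3)$. Order $P_0,\dots,P_m$ as in Section~\ref{sec:paths}, with the abelian groups first, say $P_0,\dots,P_a$. The length $|\cdot|_m$ is bounded on $G$. Let $a_1,\dots,a_t$ consist of the generators of $G$ and bases of $P_1,\dots,P_a$. Then an element $g$ is a product of at most $t|g|_a$ powers of the $a_j$. So it suffices to prove the following for each $k>a$: if the $|g_i|_k$ are $n$-bounded, then there is a solution with $g_i'\in g_iM$ for which the $|g_i'|_{k-1}$ are $n$-bounded.

Put $P=P_k$. In case (a) of Proposition~\ref{prop:structure} we take $g_i'=g_i$, so assume that case (c) holds. Represent each $g_i$ by a shortest $k$-path, and replace its sides by new variables, whose present values are $p_j\in P$. Substitute the resulting words into the system. Lemma~\ref{lem:twisted} gives a system $\Sigma$ of twisted equations, of $n$-bounded size, that implies all of the equations. Extend $(p_j)$ to a solution of $\Sigma$.

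By Lemma~\ref{lem:maschke}, there is $L\le P$, normal in $N$, with $L\cap Z(P)=1$ and $|P:LZ(P)|<\infty$. Put $K=L\cap M$. This group is normal in $N$. It maps isomorphically onto a subgroup $\bar K$ of $\bar P$, which is normal of $n$-bounded index in $\bar N$. Let $\rho\colon\bar K\to K\le\GL_d(\Z,3)$ be the inverse map.

For each inequation $w\ne1$, choose an entry of the matrix $w-1$ that is non-zero at $(p_j)$. The product of these entries, evaluated at $(k_jp_j)$ with $k_j\in K$, is a polynomial $\Phi$ of $n$-bounded degree in the entries of the $k_j$. It is non-zero when all $k_j=1$.

The image of $\Sigma$ is a system of equations over $\bar N$, of $n$-bounded size for the full family $\cQ$ of case (c). We apply Proposition~\ref{prop:top} to the triple $(\bar N,\bar P,L_1)$. It gives $k_j\in K$ such that $(\bar k_j\bar p_j)$ solves this system, $\Phi$ is non-zero at $(k_j)$, and the $\|k_jp_j\|$ are $n$-bounded.

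The value at $(k_jp_j)$ of each word of $\Sigma$ lies in $Z(P)$, because its image in $\bar N$ is trivial. It also lies in $K$, because $K\unlhd N$ and $(p_j)$ solves $\Sigma$. So it is trivial, and $(k_jp_j)$ solves $\Sigma$. Replacing each $p_j$ by $k_jp_j$ in the paths for the $g_i$ gives the required solution $(g_i')$.
\end{proof}

\section{Products of finite index}\label{sec:products}

To apply Proposition~\ref{prop:known}(ii), we need a version of \cite[Proposition 4.4]{CHR} in which the factors need not be hyperbolic. Call an infinite finitely generated group \emph{admissible} if each of its finite index subgroups $J$ has two properties: $J$ has a largest finite normal subgroup, and $[R,R']$ is infinite for all infinite normal subgroups $R,R'$ of $J$.

Non-elementary hyperbolic groups are admissible. Indeed, their finite subgroups have bounded order. Their infinite normal subgroups are non-elementary, so there are elements of $R$ and $R'$ that generate a free group of rank $2$. The non-cyclic groups $D_i$ of Lemma~\ref{lem:parabolic} are torsion-free, and so are admissible by Lemma~\ref{lem:cent}.

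\begin{proposition}\label{prop:product}
Let $B\times J_1\times\cdots\times J_t$ have finite index in $G$, where $B$ is free abelian of finite rank and the $J_i$ are admissible. Then $G$ has a normal subgroup $B_0\times K_1\times\cdots\times K_t$ of finite index, such that $B_0\le B$ is normal in $G$, each $K_i$ is isomorphic to a finite index subgroup of $J_i$, and $G$ permutes the $K_i$ by conjugation.
\end{proposition}
\begin{proof}
Let $N$ be the core of the product in $G$. After passing to finite index subgroups of the $J_i$, we may assume that $N$ projects onto each of them. Let $E_i$ be the largest finite normal subgroup of $J_i$, and put $E=\prod E_i$.

The \emph{support} of a normal subgroup of $N$ is the set of $i$ for which its projection to $J_i$ is infinite. By admissibility, $[R,R']$ is finite exactly when the normal subgroups $R$ and $R'$ have disjoint supports. The largest normal subgroup with support $\{i\}$ is
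\[R_i=N\cap\Big(B\times J_i\times\prod_{j\ne i}E_j\Big).\]
For $g\in G$, the $t$ groups $gR_ig^{-1}$ have non-empty and pairwise disjoint supports. So $gR_ig^{-1}\le R_{\sigma(i)}$ for a permutation $\sigma$. Applying this to $g^{-1}$ as well, we see that $G$ permutes the $R_i$.

We have $B\cap N\le Z(N)\le B\times E$. So $B_0=Z(N)^{|E|}$ is a finite index subgroup of $B$ that is normal in $G$. Projection to $B$ shows that it embeds in $N^{\rm ab}\otimes\Q$. By Lemma~\ref{lem:maschke} there is $L\le N$, normal in $G$, with $L\cap B_0=1$ and $|N:LB_0|<\infty$. Then $(L\cap R_i)\times B_0$ has finite index in $R_i$, and in particular $L\cap R_i$ is finitely generated.

Let $K_i$ be the intersection of the kernels of all homomorphisms from $L\cap R_i$ to $E$. It has finite index in $L\cap R_i$ and lies in $B\times J_i$, and $G$ permutes the $K_i$. As $B$ is torsion-free, $K_i\cap B=1$. So $K_i$ projects isomorphically onto a finite index subgroup of $J_i$. It follows that $B_0$ and the $K_i$ generate their direct product, and that this has finite index in $G$.
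\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a special triple $(H_0,H,X)$ and apply Lemma~\ref{lem:parabolic} with $P=H$. This shows that $H_0$ is virtually a direct product of infinite cyclic groups and admissible compact special groups. Each of $H_1,\dots,H_n$ is virtually cyclic or admissible. So Proposition~\ref{prop:product} applies to $G$, with each $J_i$ hyperbolic or compact special.

Every finite index subgroup or overgroup of $B_0$, or of one of the $K_i$, is hyperbolic or virtually compact special. Systems of equations and inequations with recognisable constraints are decidable in these groups, by Proposition~\ref{prop:known}(i) and Corollary~\ref{cor:special}. By Proposition~\ref{prop:known}(ii), they are decidable in $G$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Agol} I. Agol, The virtual Haken conjecture, \emph{Doc. Math.} 18 (2013).
\bibitem{AM} Y. Antol\'in and A. Minasyan, Tits alternatives for graph products, \emph{J. Reine Angew. Math.} 704 (2015).
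\bibitem{Bow} B. H. Bowditch, Uniform hyperbolicity of the curve graphs, \emph{Pacific J. Math.} 269 (2014).
\bibitem{CGL} L. Ciobanu, R. D. Gray and A. Levine, The Diophantine Problem with constraints in some free-by-cyclic groups, arXiv:2610.29831.
\bibitem{CHR} L. Ciobanu, D. Holt and S. Rees, Equations in groups that are virtually direct products, \emph{J. Algebra} 545 (2020); numbering as in arXiv:1806.00244.
\bibitem{Dah} F. Dahmani, Existential questions in (relatively) hyperbolic groups, \emph{Israel J. Math.} 173 (2009).
\bibitem{DG} F. Dahmani and V. Guirardel, Foliations for solving equations in groups: free, virtually free, and hyperbolic groups, \emph{J. Topol.} 3 (2010).
\bibitem{DE} V. Diekert and M. Elder, Solutions to twisted word equations and equations in virtually free groups, \emph{Internat. J. Algebra Comput.} 30 (2020).
\bibitem{DL} V. Diekert and M. Lohrey, Word equations over graph products, \emph{Internat. J. Algebra Comput.} 18 (2008).
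\bibitem{DM} V. Diekert and A. Muscholl, Solvability of equations in graph groups is decidable, \emph{Internat. J. Algebra Comput.} 16 (2006).
\bibitem{FLZ} M. Figelius, M. Lohrey and G. Zetzsche, Closure properties of knapsack semilinear groups, \emph{J. Algebra} 589 (2022).
\bibitem{Fio} E. Fioravanti, On automorphisms and splittings of special groups, \emph{Compos. Math.} 159 (2023).
\bibitem{Gen} A. Genevois, Coning-off CAT(0) cube complexes, \emph{Ann. Inst. Fourier} 71 (2021).
\bibitem{Gen2} A. Genevois, \emph{Cubical-like geometry of quasi-median graphs and applications to geometric group theory}, PhD thesis, 2017.
\bibitem{HW} F. Haglund and D. T. Wise, Special cube complexes, \emph{Geom. Funct. Anal.} 17 (2008).
\bibitem{Hon} J. Honkala, A short solution for the HDT0L sequence equivalence problem, \emph{Theoret. Comput. Sci.} 244 (2000).
\bibitem{HsW} T. Hsu and D. T. Wise, On linear and residual properties of graph products, \emph{Michigan Math. J.} 46 (1999).
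\bibitem{LS} N. Lazarovich and M. Sageev, Globally stable cylinders for hyperbolic CAT(0) cube complexes, arXiv:2107.13292.
\bibitem{Lev} A. Levine, EDT0L solutions to equations in group extensions, arXiv:2108.09390.
\bibitem{LSe} M. Lohrey and G. S\'enizergues, Theories of HNN-extensions and amalgamated products, \emph{Proc. ICALP 2006}.
\bibitem{LZ} M. Lohrey and G. Zetzsche, Knapsack in graph groups, HNN-extensions and amalgamated products, \emph{Proc. STACS 2016}; arXiv:1509.05957.
\bibitem{Mak} G. S. Makanin, Equations in a free group, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 46 (1982); Decidability of the universal and positive theories of a free group, ibid.\ 48 (1984).
\bibitem{Mil} C. F. Miller III, \emph{On group-theoretic decision problems and their classification}, Ann. of Math. Studies 68, 1971.
\bibitem{MO} A. Minasyan and D. Osin, Acylindrical hyperbolicity of groups acting on trees, \emph{Math. Ann.} 362 (2015).
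\bibitem{PSZ} H. Petyt, D. Spriano and A. Zalloum, Stable cylinders and fine structures for hyperbolic groups and curve graphs, arXiv:2501.13600.
\bibitem{RS} E. Rips and Z. Sela, Canonical representatives and equations in hyperbolic groups, \emph{Invent. Math.} 120 (1995).
\bibitem{Ser} H. Servatius, Automorphisms of graph groups, \emph{J. Algebra} 126 (1989).
\bibitem{Wise} D. T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Studies 209, 2021.
\end{thebibliography}
\end{document}
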